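# Power-saving asymptotics for many-faced $d$-dimensional Poisson–Voronoi cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n(d)$ be the probability that the typical cell of the $d$-dimensional Poisson–Voronoi tessellation has $n$ faces. Hilhorst argued heuristically that $p_n(d)$ behaves as an exponential divided by a factorial. We prove in every dimension $d\ge2$ that
$$p_n(d)=A_d^n\exp[O(n^{1-\delta})]\Big/\big(\tfrac{2n}{d-1}\big)!\qquad\text{with }\delta>0,$$
and that the $n$-faced cell approaches a ball at a polynomial rate. We also show that Bárány's limit for the probability that $n$ random points of a convex body are in convex position is approached at the rate $n^{-\delta}$, uniformly in the body. All three results follow from a multiscale inequality for the entropy of points on a convex graph.

## 1 Introduction

### 1.1 General

Scatter seeds in $\mathbb R^d$ as a Poisson process of density $\rho$, and assign each point of space to the nearest seed. The resulting cells are convex polytopes [1]. We study the probability $p_n(d)$ that the typical cell has $n$ faces of dimension $d-1$.

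The difficulty is that $n$ half-spaces must all contribute to their intersection. The dual constraint occurs in Sylvester's problem, which asks for the probability $p(n,K)$ that $n$ independent uniform points of a convex body $K$ are in convex position. In the plane the points can be ordered along the boundary, and explicit calculations are possible. For $d\ge3$ they form a strongly interacting system on a hypersurface.

### 1.2 Recent work

Hilhorst [2] obtained $p_n(2)\sim\mathrm{const}\cdot(8\pi^2)^n/(2n)!$. In Ref. [3] he proposed, from a shell model, that the leading behavior in general dimension is $A_d^n/(2n/(d-1))!$ with an undetermined constant $A_d$. That model assumes that the many-faced cell is nearly spherical. It was developed further with Lazar [4].

The best rigorous bounds that we know for $d\ge3$ are due to Bonnet and are stated in Ref. [5, section 2.2]. They adapt work of Bonnet, Calka and Reitzner [6]. For large $n$,
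$$c^n\le n^{2n/(d-1)}p_n(d)\le C^n,\qquad p_{n+1}(d)\le Cn^{-2/(d-1)}p_n(d).\tag{1.1}$$

Bárány [7] proved that $n^{2/(d-1)}p(n,K)^{1/n}$ stays between positive constants depending only on $d$. In Ref. [8] he found its limit for $d=2$. He conjectured there that in general the limit is governed by $\mathsf A(K)$, the largest affine surface area of a convex body inside $K$. Irlbeck and Kabluchko [9] report two recently proposed proofs of this conjecture. We know those proofs only through that report, which mentions no rate, and we do not use them. Our claim of novelty concerns the error terms, not the existence of the limit.

### 1.3 This work

Put $m=d-1\ge1$ and $\alpha=m/(m+2)$. Let $v_d$ and $s_d=dv_d$ be the volume and surface area of the unit ball. We prove that there are positive constants $f,\delta,c,C$, depending only on $d$, such that the following statements hold for large $n$.

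**(i) Facedness probability.**
$$p_n(d)=\frac{A_d^n}{(2n/m)!}\exp\big[O(n^{1-\delta})\big],\qquad A_d=\Big(\frac2m\Big)^{2/m}\frac{(\alpha fs_d)^{1/\alpha}}{v_d}.\tag{1.2}$$

**(ii) Shape.** Let $R_*=\frac12(n/\rho v_d)^{1/d}$ and $0<\varepsilon<1$. Given $n$ faces, the probability that the cell fails to lie between the balls of radii $(1\pm\varepsilon)R_*$ about its seed is at most
$$\exp\big(Cn^{1-\delta}-c\,\varepsilon^{d+1}n\big).\tag{1.3}$$

**(iii) Convex position.** Uniformly over convex bodies $K$ of volume 1, with no regularity assumption,
$$n^{2/m}p(n,K)^{1/n}=\mathrm e^{2/m}\big(\alpha f\,\mathsf A(K)\big)^{1/\alpha}+O(n^{-\delta}).\tag{1.4}$$

Section 2 defines $f$ as the entropy density of a flat model. Section 3 glues an arbitrary convex profile into a paraboloid, at a cost that is *quadratic* in small fluctuations of its Hessian. Section 4 shows that the same fluctuations produce a quadratic entropy loss, and plays the two effects against each other. Sections 5 and 6 derive (1.2)–(1.4), and section 7 compares them with earlier results.

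The idea of bounding an error by its own decrements between scales comes from the quantitative homogenization theory of Armstrong and Smart [10]. Dario [11] applied it to gradient interfaces. Those works have a uniformly convex microscopic energy. Here there is only a hard constraint, and the gluing construction takes the place of that hypothesis. The collar in this construction is a Whitney-type extension.

Below, $c$ and $C$ are positive constants that ultimately depend only on $d$. The exponent $\delta$ may decrease from line to line.

## 2 Points in convex position near a paraboloid

In sections 2–4, vectors carry the maximum norm and matrices the Euclidean norm. The open cube of center $x$ and half-side $r$ is $\square(x,r)$.

### 2.1 Weights

A *configuration* is a finite subset of $\mathbb R^m\times\mathbb R$. It lies *over* $U$ if its projection to $\mathbb R^m$ is in $U$. The *weight* of a family $\mathcal A$ of configurations is
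$$\sum_{k\ge0}\frac1{k!}\,\mathrm{Leb}\{(y_1,\dots,y_k):\{y_1,\dots,y_k\}\in\mathcal A\}.$$
Weights multiply when we form unions of configurations chosen freely over disjoint sets. Up to null sets, points on the graph of a convex function are in convex position.

We use two published estimates. First, Bárány's bound $p(k,K)\le(Ck^{-2/m})^k$ shows that the configurations in convex position in a convex body of volume $V$ have weight at most
$$\sum_k\frac{(CV)^k}{k!^{1/\alpha}}\le\exp(C'V^\alpha).\tag{2.1}$$
Second, Bronshtein [12] showed that the compact convex subsets of a fixed ball of $\mathbb R^{m+1}$ have Hausdorff $\varepsilon$-nets of size $\exp(C\varepsilon^{-m/2})$. The same holds, in the uniform norm, for uniformly bounded and uniformly Lipschitz convex functions on a cube of $\mathbb R^m$.

### 2.2 The clamped entropy

Let $H$ be positive definite, $q_H(x)=\frac12x\cdot Hx$, and let $U$ be bounded, open and convex. A convex function on $\mathbb R^m$ is *clamped* if it equals $q_H$ outside a compact subset of $U$. Let $Z(H,U)$ be the weight of the configurations over $U$ that lie on the graph of some clamped function.

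Suppose that a clamped function is quadratic, with Hessian $H_P$, on each of finitely many disjoint open convex sets $P\subset U$. Convexity is a local property, so we may insert a clamped function in each $P$ independently. Hence
$$Z(H,U)\ge\prod_PZ(H_P,P).\tag{2.2}$$
By superadditivity,
$$f=\lim_{r\to\infty}r^{-m}\log Z\big(I,(0,r)^m\big)\tag{2.3}$$
exists and equals the supremum over $r$. It is positive because $Z>1$. It is finite by (2.1), since a clamped function is $O(r^2)$ on the cube. Define
$$F(H)=f(\det H)^{1/(m+2)},\qquad T_H(B)=\frac{F(H)}{m+2}\big(2+\operatorname{tr}H^{-1}B\big).\tag{2.4}$$
The function $F$ has negative definite second derivative, and $T_H$ is its tangent at $H$.

The maps $(x,s)\mapsto(Ax+b,\ s/|\det A|+\text{affine}(x))$ preserve weights, convexity and the product $F(H)|U|$. They can send any $H$ to any other. Tiling large cubes by parallelepipeds therefore gives $\log Z(H,U)\le F(H)|U|$ for every cube $U$.

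Fix $t>0$ and put $t_j=4^jt$ for $j\in\mathbb Z$. Let $\mathcal K_M=\{H:M^{-1}I\le H\le MI\}$, where $M$ will be chosen in section 4.1. Define the deficits
$$e(H,j)=1-\frac{\log Z(H,(0,t_j)^m)}{F(H)\,t_j^m},\qquad e_j=\sup_{H\in\mathcal K_{2M}}e(H,j).\tag{2.5}$$
They lie in $[0,1]$ and, by (2.2), are nonincreasing in $j$.

### 2.3 The entropy near a given profile

Let $u$ be smooth and convex on an open convex set $O$, and let $U\subset O$ be bounded and open. Let $S(u,U)$ be the logarithm of the weight of the configurations over $U$ that lie on the graph of some convex $u'$ with $|u'-u|\le t^2$ on $O$. This quantity is increasing and subadditive in $U$. It does not decrease when a smooth convex function is added to $u$, since the corresponding vertical shear preserves volume.

Our central estimate is the following.

**Main inequality.** *There are $c$, $C$ and $\mu<1$, depending only on $m$, with the following property. For all $t>0$ and $J\ge0$, if the $3t_J$-neighborhood $\Omega$ of $U$ is relatively compact in $O$, then*
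$$S(u,U)+c\,e_J|\Omega|\le(1+C\mu^J)\int_\Omega T_I(D^2u).\tag{2.6}$$

We begin with a crude bound. There is an affine $\ell$ such that
$$\sup_{\square(x,r)}|u-\ell|\le Cr^{2-m}\int_{\square(x,2r)}\Delta u.\tag{2.7}$$
Indeed, $|D^2u|\le\Delta u$, so Poincaré's inequality applied twice gives this bound in $L^1$ mean on the larger cube. The supremum of the modulus of a convex function on the smaller cube is bounded by a constant times that mean [13, section 6.3].

Choose a smooth even probability density $\psi'$ that is positive exactly on $\square(0,\frac12)$, and put $\psi=\psi'*1_{\square(0,1/2)}$. Let $\psi_j,\psi'_j$ be their dilates by $t_j$, again of mass 1. For $j<l$, the kernel $\psi_{j+1}*\dots*\psi_l$ vanishes outside $\square(0,\frac43t_l)$ and is at least $ct_l^{-m}$ on $\square(0,t_l/2)$. Set
$$H_0=D^2u,\qquad H_j=H_{j-1}*\psi_j .$$
Apply (2.7) and (2.1) on cubes of side $t$. Summing over a cube $Q$ of side $t_k$, $k\ge0$, gives
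$$S(u,Q)\le C_0\int_Q(1+\operatorname{tr}H_1)^\alpha,\tag{2.8}$$
with $C_0$ depending only on $m$. Covering $U$ by such small cubes also gives $S(u,U)\le C\int_\Omega T_I(D^2u)$.

## 3 Gluing a profile into a paraboloid

### 3.1 Two preparations

**Piecewise quadratic approximation.** *There is $\theta\in[\frac12,1)$ with the following property. Let $W$ be an open cube of side $r$, and let $g$ be smooth with $r|D^3g|\le\beta$ on $W$. Then there is a smooth $\tilde g$, equal to $g$ near $\partial W$, with*
$$|D^i(\tilde g-g)|\le C\beta r^{2-i}\qquad(i=0,1,2).\tag{3.1}$$
*It is quadratic on each of finitely many disjoint cubes, called pieces, which cover all but an arbitrarily small part of $W$. Their sides have the form $4^{-i}r$ with $i\ge1$, and those of side $4^{-i}r$ have total volume at most $C\theta^i|W|$.*

Consider a cube of side $s$ on which $|D^3g|\le\gamma$. Using a cutoff, replace $g$ by its quadratic Taylor polynomial on the concentric cube of side $s/2$. The $i$th derivatives change by at most $C_1\gamma s^{3-i}$ for $i\le3$. Divide the middle cube into pieces of side $s/4$. Divide the rest into cubes of side $s/N_1$, where $N_1\ge2(1+C_1)$ is a power of 4, and repeat in each of them.

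At every step $\gamma s$ is at least halved, and the uncovered volume is multiplied by $1-2^{-m}$. Stopping after sufficiently many steps proves the statement.

**Comparison of Hessians.** Put
$$\mathcal E_l=\sum_{i\le l}\theta^{l-i}(e_i-e_l).$$
*If $l-j$ equals a fixed integer that is large in terms of $M$, then*
$$e(H,j)\ge e_l-C\mathcal E_l\qquad\text{for all }H\in\mathcal K_{2M}.\tag{3.2}$$

Given $H'\in\mathcal K_{2M}$, map $H$ to $H'$ as in section 2.2. The cube of side $t_j$ becomes a parallelepiped $R$. It fits in a cube $Q'$ of side $t_l$, with $|R|\ge c|Q'|$. Fill the rest of $Q'$ with maximal 4-adic subcubes. Those of side $t_i$ have total volume at most $C4^{i-l}|Q'|$. Thus (2.2) gives
$$e(H',l)-e_l\le\frac{|R|}{|Q'|}\big(e(H,j)-e_l\big)+C\mathcal E_l.$$
Choosing $H'$ so that $e(H',l)\to e_l$ proves (3.2).

### 3.2 The collar

Let $\Psi(B)=\sqrt{1+|B|^2}-1$, for matrices or numbers $B$. This convex function is comparable to $\min(|B|,|B|^2)$.

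Fix $H\in\mathcal K_M$ and a cube $Q$ of side $t_k$, $k\ge2$. A power of four $N\ge64$ and a small $\epsilon>0$ will be chosen in section 3.3. We assume that $O$ contains the $3N^2t_k$-neighborhood of $Q$. Let $l=k+k_0$, where $k_0$ is a constant that is large in terms of $M$ and $N$. In particular $t_l\ge8N^2t_k$.

Let $\Gamma_j$ be the $2N^2t_j$-neighborhood of $\partial Q$, and put
$$\mathcal D=\sum_{j=1}^k\int_{\Gamma_j}\Psi(H_{j-1}-H).$$
The rest of this section proves the **gluing inequality**
$$S(u,Q)\le(1-e_l)\int_QT_H(H_1)+C\mathcal D+C(\mathcal E_l+4^{-k})|Q|.\tag{3.3}$$

Write $\eta=u-q_H$ and $\eta_j=\eta*\psi_1*\dots*\psi_j$ for $1\le j\le k$. Set $\eta_j=0$ for $j>k$. After subtracting an affine function from $u$, we may assume that $\eta_k$ and its gradient vanish at the center of $Q$.

Let $\mathsf d(x)$ be the distance from $x$ to $Q$. Take cutoffs $\chi_j$ equal to 1 for $\mathsf d\le Nt_j$ and to 0 for $\mathsf d\ge2Nt_j$, with $|D^i\chi_j|\le Ct_j^{-i}$ for $i\le3$. Define
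$$g=\sum_{j=1}^k\chi_j(\eta_j-\eta_{j+1}).$$
Then $g=\eta_1$ where $\mathsf d\le Nt_1$, and $g=0$ where $\mathsf d\ge2Nt_k$.

Let $Q^+$ be a cube of side $16Nt_k$, made of translates of $Q$, with $7Nt_k\le\mathsf d\le8Nt_k$ on its boundary. For $1\le j<k$, divide the layer $Nt_j<\mathsf d<Nt_{j+1}$ into cubes of side $t_j$. Divide $Q^+\cap\{\mathsf d>Nt_k\}$ into cubes of side $t_k$. We call these cubes *tiles* of level $j$ and $k$, respectively.

For a tile $W$ with center $x_W$, let $b_i(W)$ be the mean of $|H_{i-1}-H|$ over $\square(x_W,N^2t_i)$. We have $D^2\eta_i=(H_{i-1}-H)*\psi_i$, and the kernels are even. Hence on $\square(x_W,N^2t_i/2)$, for $i$ at least the level of $W$,
$$|D^2\eta_i|+t_i|D^3\eta_i|+\sum_{a=0}^3t_i^{a-2}|D^a(\eta_i-\eta_{i+1})|\le Cb_i(W).\tag{3.4}$$
For $i=k$ this uses the normalization of $\eta_k$. The same bound, still with $b_i(W)$, holds for the further averages $\eta_{i+1},\eta_{i+2}$ and their difference.

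If $W$ has level $j$, then within distance $Nt_j/4$ of $W$ we have
$$g=\chi_j(\eta_j-\eta_{j+1})+\chi_{j+1}(\eta_{j+1}-\eta_{j+2})+\eta_{j+2}.$$
It follows that on this neighborhood
$$|D^2g|+t_j|D^3g|\le Cb_j(W).\tag{3.5}$$

Call a tile of level $j$ *good* if $b_i(W)\le\epsilon$ for all $j\le i\le k$, and *bad* otherwise. The tiles of level at most $i$ whose centers are within $N^2t_i$ of a given point have total volume $O(t_i^m)$. Jensen's inequality and Fubini's theorem therefore give
$$\sum_{W\text{ of level}\le i}|W|\,\Psi(b_i(W))\le C\int_{\Gamma_i}\Psi(H_{i-1}-H).\tag{3.6}$$
In particular, the bad tiles have total volume at most $C\mathcal D/\Psi(\epsilon)$.

Suppose that some tile of level $k$ is bad. Then $\mathcal D\ge c|Q|$, and (2.8) gives
$$S(u,Q)\le C|Q|+C\int_{\Gamma_k}|H_{k-1}|\le C\mathcal D,$$
which implies (3.3). We may thus assume that all tiles of level $k$ are good.

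On every good tile, replace $g$ by the piecewise quadratic approximation of section 3.1. Call the result $\tilde g$, and put $v=q_H+\tilde g$.

### 3.3 Restoring convexity

The function $v$ need not be convex. We show that every convex $u'$ with $|u'-u|\le t^2$ can nevertheless be joined convexly to its good part. In this subsection, constants do not depend on $\epsilon$.

Let $x$ lie in a good tile $W$ of level $j$, and let $\pi_x$ be the tangent plane of $v$ at $x$. We claim that for all $y\in Q^+$,
$$|u'(y)-\pi_x(y)-q_H(y-x)|\le\kappa\,(|y-x|+Nt_j)^2,\qquad\kappa=\frac{C_M}{N^2}+C\epsilon,\tag{3.7}$$
where $C_M$ does not depend on $N$.

Let $i\ge j$ be the least index with $|y-x|\le16Nt_i$. Then $i\le k$ and $Nt_i\le|y-x|+Nt_j$. By (3.4), $\eta_i(y)$ differs from the tangent plane of $\eta_i$ at $x$, evaluated at $y$, by at most $C\epsilon|y-x|^2$. We compare that plane successively with the tangent planes of $\eta_{i-1},\dots,\eta_j,g,\tilde g$. By (3.4) and (3.1), the total change at $y$ is at most $C\epsilon\,t_i(t_i+|y-x|)$.

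It remains to compare $\eta(y)$ with $\eta_i(y)$. For small $\epsilon$, (3.4) gives $|H_i-H|\le1$ on $\square(y,6t_i)$. Hence
$$\int_{\square(y,4t_i)}\Delta u\le\int_{\square(y,6t_i)}\operatorname{tr}H_i\le C_Mt_i^m.$$
Even kernels reproduce affine functions, so (2.7) yields $|\eta(y)-\eta_i(y)|\le C_Mt_i^2$. Together with $|u'-u|\le t_j^2$, this proves (3.7).

Choose $N$ large and then $\epsilon$ small, so that $\kappa\le1/(2500M)$. By (3.1) and (3.5), we may also require $D^2v\in\mathcal K_{2M}$ within distance $Nt_j/4$ of each good tile of level $j$. Recall that $q_H(y)\ge|y|^2/2M$. Three inequalities follow.

1. *If $y\in Q$, then $\pi_x(y)\le u'(y)$.* This follows from (3.7), because $|y-x|\ge Nt_j$.

2. *If $y$ is in a good tile, then $\pi_x(y)\le v(y)$.* For $|y-x|\le Nt_j/4$ this is local convexity. Otherwise the level $j'$ of $y$ satisfies $Nt_{j'}\le\mathsf d(y)\le33|y-x|$. Applying (3.7) to the pairs $(x,y)$ and $(y,y)$ gives
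$$v(y)-\pi_x(y)\ge q_H(y-x)-(5^2+33^2)\kappa|y-x|^2\ge0.$$

3. *If $\pi$ supports $u'$ at $y\in Q$, then $\pi(x)\le v(x)$.* With $y'=(x+y)/2$, (3.7) gives
$$\pi(x)\le2u'(y')-u'(y)\le v(x)-\tfrac12q_H(y-x)+12\kappa|y-x|^2\le v(x).$$

On $Q^+$, let $w$ be the supremum of all the planes $\pi_x$ and of all planes supporting $u'$ at points of $Q$. Then $w$ is convex, equals $u'$ on $Q$, and equals $v$ on the good tiles. It therefore equals $q_H$ near $\partial Q^+$ and extends to a clamped function.

### 3.4 Counting

Neither $v$ nor its pieces $P$ depend on $u'$. We may therefore combine any configuration counted by $S(u,Q)$ with arbitrary clamped configurations over the pieces. This gives
$$S(u,Q)+\sum_P\log Z(H_P,P)\le\log Z(H,Q^+),\tag{3.8}$$
where $H_P$ is the Hessian of $v$ on $P$.

The tiles of level $j$ have total volume $O(4^{j-k}|Q|)$. Hence the pieces of side $t_i$ have total volume at most
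$$C\sum_{j\le k}\theta^{j-i}4^{j-k}|Q|\le C\theta^{k-i}|Q|.$$
Use (2.5) for the pieces and (3.2) for $Q^+$. Then (3.8) becomes
$$S(u,Q)\le(1-e_l)\Big[F(H)|Q^+|-\sum_PF(H_P)|P|\Big]+C\mathcal E_l|Q|.\tag{3.9}$$

On a good tile $W$ of level $j$ we have $F(D^2v)\ge T_H(D^2v)-Cb_j(W)^2$. Moreover $\int_WD^2\tilde g=\int_WD^2g$. We let the volume not covered by pieces tend to zero and apply (3.6). In the limit,
$$\sum_PF(H_P)|P|\ge\int_{\text{good tiles}}T_H(H+D^2g)-C\mathcal D.$$

Since $g$ has compact support in $Q^+$, the integral of $T_H(H+D^2g)$ over all of $Q^+$ is exactly $F(H)|Q^+|$. The complement of the good tiles contributes to it as follows.

- The cube $Q$ contributes $\int_QT_H(H_1)$.
- The layer $0<\mathsf d<Nt_1$ contributes at most $C\int_{\Gamma_1}(1+|H_0|)\le C4^{-k}|Q|+C\mathcal D$.
- By (3.5), a bad tile of level $j$ contributes at most $C|W|(1+\Psi(b_j(W)))$. By (3.6), these terms sum to at most $C\mathcal D$.

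Substitution in (3.9) proves (3.3).

## 4 Iteration over the scales

### 4.1 Averaging the gluing inequality

We now prove (2.6). Set $H_0$ equal to zero outside the $t_J$-neighborhood of $U$, and define $H_j$ by convolution as before. For $j\le J$ these fields vanish outside $\Omega$. They are unchanged wherever we apply section 3 below.

Take $k\ge2$ with $l=k+k_0\le J$. Let $Y$ be a random vector with density $\psi_2*\dots*\psi_{k-1}*\psi'_k$. This density is $O(t_k^{-m})$ and vanishes outside $\square(0,t_k)$. Put $Q_x=\square(x+Y,t_k/2)$. By the definition of $\psi$,
$$\mathbb E\,t_k^{-m}\int_{Q_x}H_1=H_k(x).\tag{4.1}$$
Define $\sigma(x)=t_k^{-m}\,\mathbb E\,S(u,Q_x)$ for $x$ within $2t_k$ of $U$, and $\sigma(x)=0$ elsewhere. Subadditivity, averaged over the translates of a grid of side $t_k$, gives
$$S(u,U)\le\int_\Omega\sigma(x)\,dx.\tag{4.2}$$

Write $B=H_k(x)$. By (2.8) and Jensen's inequality, $\sigma(x)\le C_0(1+\operatorname{tr}B)^\alpha$. Choose $M_0$ so that this bound is at most $\frac12T_I(B)$ whenever $\operatorname{tr}B>M_0$. Then choose $M\ge M_0+1$ so that $F(B+I/M)\le\frac12T_I(B)$ whenever $\operatorname{tr}B\le M_0$ and $B$ has an eigenvalue below $1/M$. Both choices depend only on $m$.

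Let $G$ be the set of $x$ within $2t_k$ of $U$ for which $\operatorname{tr}B\le M_0$. For $x\in G$ with $B\ge I/M$, apply (3.3) with $H=B$. For the other $x\in G$, apply it to $u+q_I/M$ with $H=B+I/M$. In both cases (4.1) shows that the mean of $T_H$ in (3.3) is exactly $F(H)$.

A given point belongs to $\Gamma_j$ with probability $O(4^{j-k})$. Consequently
$$\sigma(x)\le(1-e_l)F(H)+C\Theta(x)+C(\mathcal E_l+4^{-k}),$$
where
$$\Theta(x)=\sum_{j=0}^{k-1}4^{j-k}\,t_k^{-m}\int_{\square(x,3N^2t_k)}\Psi\big(H_j(y)-B\big)\,dy.$$

Put $\Phi(B)=\Psi(B-I)$. On $\mathcal K_M$, strict concavity gives $F(B)\le T_I(B)-c\Phi(B)$. For all $B\ge0$ we also have $\frac12T_I(B)\ge c\Phi(B)+c$. Finally, $\sigma$ is bounded on $G$. Combining the cases, we obtain for every $x\in\Omega$
$$\sigma(x)+c\Phi(B)+ce_l\le T_I(B)+C\,1_G(x)\min(1,\Theta(x))+C(\mathcal E_l+4^{-k}).\tag{4.3}$$

### 4.2 The recursion

Let $D_j=\int_\Omega\Phi(H_j)$, and let
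$$\mathcal B(A,A')=\Phi(A)-\Phi(A')-\Phi'(A')[A-A']\ge0 .$$
For $j<l$ we have $H_l=H_j*\psi_{j+1}*\dots*\psi_l$. The linear term of $\mathcal B$ averages to zero against this kernel, so
$$D_j-D_l\ge c\,t_l^{-m}\iint_{|y-x'|<t_l/2}\mathcal B\big(H_j(y),H_l(x')\big)\,dy\,dx'.\tag{4.4}$$

The Hessian of $\Phi$ is continuous and positive definite. Taylor's formula with integral remainder therefore gives two bounds:

- if $|A'|\le M_0+1$, then $\mathcal B(A,A')\ge c\Psi(A-A')$ for all $A$;
- if $|A'|>M_0+1$ and $|A|\le M_0$, then $\mathcal B(A,A')\ge c$.

Also $\Psi(A+A')\le C(\Psi(A)+\Psi(A'))$. Hence, for $x\in G$ and any $x'$,
$$\min(1,\Theta(x))\le C\mathcal B\big(H_k(x),H_l(x')\big)+C\sum_{j<k}4^{j-k}t_k^{-m}\int_{\square(x,3N^2t_k)}\mathcal B\big(H_j(y),H_l(x')\big)\,dy.$$
Average over $x'\in\square(x,t_k)$ and integrate over $x$. All pairs of points that occur are less than $t_l/2$ apart, so (4.4) yields
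$$\int_G\min(1,\Theta)\le C\sum_{j=0}^k4^{j-k}(D_j-D_l).\tag{4.5}$$

Put $\mathcal T=\int_\Omega T_I(D^2u)$ and $a_j=D_j+e_j|\Omega|$. Convolution preserves mass, so $\int_\Omega T_I(H_k)\le\mathcal T$. We also have $D_k\ge D_l$, and both $|\Omega|$ and $a_j$ are $O(\mathcal T)$. Integrate (4.3), and use (4.2) and (4.5). The numbers
$$y_l=S(u,U)-\mathcal T+ca_l$$
then satisfy
$$y_l\le C_2\sum_{j=0}^{l-1}\theta^{l-j}(y_j-y_l)+C_2\theta^l\mathcal T\qquad(0\le l\le J).\tag{4.6}$$
For the finitely many $l<k_0+2$, this follows from $y_l\le C\mathcal T$ after enlarging $C_2$.

Choose $\mu\in(\theta,1)$ so close to 1 that
$$C_2\sum_{i\ge1}\big[(\theta/\mu)^i-\theta^i\big]\le\tfrac12.$$
We show by induction that $y_l\le2C_2\mu^l\mathcal T$. Write $\Sigma=C_2\sum_{i=1}^l\theta^i$. Then (4.6) and the induction hypothesis give
$$(1+\Sigma)y_l\le2C_2\mu^l\mathcal T\big(\Sigma+\tfrac12\big)+C_2\mu^l\mathcal T=(1+\Sigma)\,2C_2\mu^l\mathcal T.$$
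The case $l=J$ proves (2.6).

### 4.3 The rate for the clamped entropy

Let $U$ be a cube of side $R$, and let $O$ be the concentric cube of side $2R$. By Bronshtein's theorem, the functions clamped to $q_I$ on $U$ have a $t^2/2$-net on $O$ of size $\exp(C(R/t)^m)$. Choose its elements among the clamped functions and mollify them slightly. One of the resulting profiles $u$ satisfies
$$S(u,U)\ge\log Z(I,U)-C(R/t)^m.$$
Since $u-q_I$ is constant near $\partial\Omega$, we have $\mathcal T=f|\Omega|$. Letting $R\to\infty$ in (2.6) gives $e_J\le C(\mu^J+t^{-m})$.

Given a large $r$, take $4^J$ of order $\sqrt r$ and $t=4^{-J}r$. We obtain
$$\log Z\big(I,(0,r)^m\big)=fr^m\big[1+O(r^{-\delta})\big].\tag{4.7}$$

## 5 Asymptotic large-$n$ expression for $p_n(d)$

### 5.1 From the plane to the sphere

Configurations now consist of pairs $(\xi,h)\in S^m\times(0,\infty)$. Weights are computed with the measure $z\,a(h)\,dh\,d\xi$. We assume that $\log a$ is bounded and Lipschitz on the range of heights in use. Put $L=z^{1/(m+2)}$, so that $L^m=z^\alpha$. Let $\Lambda=L^{\epsilon_0}$, where $\epsilon_0>0$ is a small constant.

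A support function is a convex, positively homogeneous function on $\mathbb R^d$. For a smooth one, $h$, let $R_h(\xi)$ be its Hessian, regarded as a form on $\xi^\perp$. Thus $\operatorname{tr}R_h=\Delta_Sh+mh$, where $\Delta_S$ is the spherical Laplacian. Call a field $R$ of such forms *tame* if its eigenvalues lie in $[\Lambda^{-1},\Lambda]$ and it is $\Lambda$-Lipschitz as a $d\times d$ matrix function.

The following bounds hold for large $L$, uniformly over smooth support functions with $0\le h\le C$ on the sphere.

**Upper bound.** *For every tame $R$, the configurations on graphs of support functions within $1/L$ of $h$ have logarithmic weight at most*
$$L^m\Big[\int_{S^m}a(h)^\alpha\,T_R(R_h)\,d\xi+\Lambda^{-1}\Big].\tag{5.1}$$

**Lower bound.** *Suppose that $h\ge c$ and that $R_h$ is tame. Consider the configurations that lie on the graph of a support function within $1/\Lambda$ of $h$ and whose directions form a $1/\Lambda$-net of the sphere. Their logarithmic weight is at least*
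$$L^m\Big[\int_{S^m}a(h)^\alpha F(R_h)\,d\xi-\Lambda^{-1}\Big].\tag{5.2}$$

To prove these bounds, divide the faces of $[-1,1]^d$ into cubes of side $r\asymp L^{-1/8}$ and project them radially onto the sphere. In a patch with center $\xi_0$, use the coordinates
$$x\in\xi_0^\perp,\qquad\omega=\sqrt{1+x\cdot x},\qquad\xi=(\xi_0+x)/\omega,\qquad s=\omega h.$$
The patch becomes a convex set $U$ lying between balls of radii $cr$ and $Cr$ about 0. The support function becomes the convex function $u(x)=h(\xi_0+x)$. Since $dh\,d\xi=\omega^{-m-2}dx\,ds$, the density of the measure near the graph is $za(h(\xi_0))(1+O(r))$. We bound it above or below by a constant $z'$ of this form.

Put $H=R(\xi_0)$, with $R=R_h$ for the lower bound. Rescale by
$$(x,s)\mapsto(\lambda H^{1/2}x,\lambda^2s),\qquad\lambda^{m+2}\sqrt{\det H}=z'.$$
This turns $z'dx\,ds$ into Lebesgue measure and $q_H$ into $q_I$. It multiplies lengths by factors between $cL/\Lambda$ and $CL\Lambda$, and heights by at most $CL^2\Lambda$. In the old coordinates, the integrand of (2.6) is $z'^\alpha T_H(D^2u)\,dx$.

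For (5.1), apply (2.6) with $t^2=CL\Lambda$ and with the largest $J$ such that $t_J\le cr^2L/\Lambda$. Then $4^J\ge L^{1/5}$, and $\Omega$ corresponds to a subset of the $r^2$-neighborhood of the patch. The matrix $D^2u$ is the restriction of $R_h/\omega$ to $\xi_0^\perp$. By tameness, the patch contributes at most $L^m$ times the integral over this neighborhood of
$$a(h)^\alpha T_R(R_h)+C\Lambda^C(r+\mu^J)(1+\operatorname{tr}R_h).$$
Sum over the patches and average over all rotations of the partition. The sum of the integrals becomes $1+O(r)$ times the integral over the sphere. Since $\int\operatorname{tr}R_h=m\int h\le C$, we obtain (5.1) when $\epsilon_0$ is small enough.

For (5.2), replace $u$ by its quadratic Taylor polynomial on $(1-r^{1/4})U$, using a cutoff supported in $U$. The Hessian changes by $O(\Lambda r^{1/2})$ and so stays positive. Pack this inner region with preimages of cubes of side $r^2L/\Lambda$. They cover all but a fraction $O(r^{1/4})$ of $U$.

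In each cube insert an arbitrary nonempty clamped configuration, and use (4.7). The heights change by $O(\Lambda r^2)$. The modified homogeneous function is locally convex away from the origin and hence is a support function. All errors in the logarithmic weight are $O(L^m\Lambda^CL^{-\delta})$ with $\delta$ independent of $\epsilon_0$. This proves (5.2).

### 5.2 The generating function

By scaling we may take $\rho=2^{-d}$. A seed at $2h\xi$ confines the central cell to the half-space $x\cdot\xi\le h$. These half-spaces have intensity $\nu=h^mdh\,d\xi$. Those that cut a polytope $P\ni0$ have measure
$$V(P)=\frac1d\int_{S^m}h_P^d\,d\xi,$$
where $h_P$ is the support function of $P$. Let $\mathcal P_n$ be the set of $n$-tuples that define a bounded $n$-faced polytope. The Mecke formula and homogeneity give
$$p_n(d)=\frac1{n!}\int_{\mathcal P_n}\mathrm e^{-V}d\nu^n=v_d^{-n}\,\nu^n\big(\mathcal P_n\cap\{V\le v_d\}\big).\tag{5.3}$$
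They also show that, given $n$ faces, $V$ has the Gamma law of shape $n$ and is independent of the cell rescaled to $V=1$. These facts are standard [5, 14]. Thus
$$\Xi(z)=\sum_np_n(d)\frac{(v_dz)^n}{n!}$$
is the weight of all polytopes with $V\le v_d$, for $a(h)=h^m$.

Apply (5.2) with $h=1$. Almost every configuration obtained defines a polytope in which every half-space gives a face. This polytope lies in the ball of radius $1+C/\Lambda$. Absorbing this dilation into $z$, we find
$$\log\Xi(z)\ge fs_dz^\alpha(1-Cz^{-\delta}).$$

For the upper bound, note that $V(P)\le v_d$ confines $P$ to a fixed ball. Bronshtein's theorem gives a $1/L$-net of size $\exp(CL^{m/2})$ for these polytopes. We choose its elements in the class and average them over small rotations. We may therefore assume that they are smooth support functions with $h\ge0$ and $\int h^d\le s_d$.

Define $h_0$ by $h_0^{m\alpha}=(1-\alpha)/2$, and put $\hat h=\max(h,h_0)$. Apply (5.1) with the larger density $a=\hat h^m$ and with $R=I$. The integrand is
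$$f\,\hat h^{m\alpha}\Big(1-\alpha+\alpha h+\frac{\Delta_Sh}{m+2}\Big).$$
Integration by parts gives $\int\hat h^{m\alpha}\Delta_Sh\le0$. Furthermore, for $0\le h\le C$,
$$\hat h^{m\alpha}(1-\alpha+\alpha h)\le1+\alpha(h^d-1)-c(h-1)^2.\tag{5.4}$$
For $h<h_0$ this follows from the choice of $h_0$. For $h\ge h_0$, the left side has negative second derivative as a function of $h^d$, because $m\alpha+1<d$. Its value and slope at $h^d=1$ are $1$ and $\alpha$, which gives (5.4).

Each element of the net therefore carries logarithmic weight at most
$$L^m\Big[fs_d-c\int(h-1)^2d\xi+\Lambda^{-1}\Big].\tag{5.5}$$
Summing over the net and combining with the lower bound, we arrive at
$$\log\Xi(z)=fs_d\,z^\alpha\big[1+O(z^{-\delta})\big].\tag{5.6}$$

### 5.3 Extracting the coefficients

Suppose that $w_n\ge0$, that $w_{n+1}\le Cw_n$ for large $n$, and that
$$\log\sum_nw_nz^n/n!=Bz^\alpha[1+O(z^{-\delta})]$$
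with $c\le B\le C$. We show that, for a smaller $\delta$,
$$w_n=(\alpha B)^{n/\alpha}(\mathrm e/n)^{2n/m}\exp\big[O(n^{1-\delta})\big].\tag{5.7}$$

Put $z(s)=(s/\alpha B)^{1/\alpha}$, and define $r_n$ by $w_nz(n)^n/n!=\exp(r_n+n/\alpha)$. For some $\gamma\in(0,1)$, the hypothesis reads
$$\sum_n\exp\big[r_n-\mathcal I(n,s)/\alpha\big]=\exp\big[O(s^{1-\gamma})\big],$$
where
$$\mathcal I(n,s)=n\log\frac ns-n+s\ge\frac{(n-s)^2}{2\max(n,s)}.$$

Taking $s=n$ gives $r_n\le Cn^{1-\gamma}$. The terms with $|n-s|>s^{1-\gamma/3}$ then sum to at most $\exp(-cs^{1-2\gamma/3})$, which is negligible. Some $n'$ with $|n'-s|\le s^{1-\gamma/3}$ must therefore have $r_{n'}\ge-Cs^{1-\gamma}$.

Take $s=n+2n^{1-\gamma/3}$, so that $0\le n'-n\le Cn^{1-\gamma/3}$. The ratio hypothesis gives $r_{i+1}\le r_i+C\log i$, and hence $r_n\ge-Cn^{1-\gamma/3}\log n$. Stirling's formula now yields (5.7).

By (1.1) and (5.6), this applies to $w_n=v_d^np_n(d)$ with $B=fs_d$. The result is (1.2).

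### 5.4 The shell of first neighbors

Our support functions are uniformly Lipschitz. Thus $\sup|h-1|\ge\varepsilon$ implies $\int(h-1)^2\ge c\varepsilon^{d+1}$. By (5.5), the polytopes with $V\le v_d$ and $\sup|h_P-1|\ge\varepsilon$ have weight at most
$$\exp\big[z^\alpha\big(fs_d+Cz^{-\delta}-c\varepsilon^{d+1}\big)\big].$$
Take $z=z(n)$ and divide by the $n$th term of $\Xi$, which is $\exp[n/\alpha+O(n^{1-\delta})]$. Under the normalized restriction of $\nu^n$ to $\mathcal P_n\cap\{V\le v_d\}$, these polytopes therefore have probability at most $\exp(Cn^{1-\delta}-c\varepsilon^{d+1}n)$. The remaining ones have $V(P)=v_d(1+O(\varepsilon))$.

The $n$-faced cell is obtained by dilating $P$ so that $V$ becomes an independent Gamma variable. That variable lies in $[(1-\varepsilon)n,(1+\varepsilon)n]$ except with probability $2\exp(-c\varepsilon^2n)$. Since $R_*=(n/v_d)^{1/d}$ in our units, (1.3) follows after rescaling $\varepsilon$.

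In particular, with probability at least $1-\exp(-n^{1-\delta})$, all first-neighbor seeds lie at distance $2R_*[1+O(n^{-\delta/(d+1)})]$ from the central seed.

## 6 Convex position in an arbitrary body

Let $K$ have volume 1. After a volume-preserving affine map it lies between balls of radii $c$ and $C$. The affine isoperimetric inequality $\mathrm{as}(K')\le C|K'|^\alpha$ shows that $c\le\mathsf A(K)\le C$.

Write points as $\xi/h$. Lebesgue measure then corresponds to $a(h)=h^{-m-2}$. The boundary of a body $K'$ containing the origin in its interior is the graph of its gauge $h$, which is a support function. Hug's formula [15], valid for every such body, states that
$$\mathrm{as}(K')=\int_{S^m}h^{-m}(\det R_h)^{1/(m+2)}d\xi,\tag{6.1}$$
with $R_h$ the almost everywhere defined Hessian. The integral in (5.2) is thus $f\,\mathrm{as}(K')$.

Let $\tau=\Lambda^{-1/3}$. Let $\phi$ be a random rotation within $\tau$ of the identity, whose density is smooth on the scale $\tau$. For a gauge with $c\le h\le C$, define on the sphere
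$$\bar h(\xi)=\mathbb E\,h(\phi\xi)+C_3\tau,$$
with $C_3$ so large that $\bar h\ge h+\tau$. This is the gauge of a body $\bar K\subset K'$. We have $\bar h(\xi)=h(\phi\xi)+O(\tau)$, $R_{\bar h}\ge C_3\tau I$ and $|D^i\bar h|\le C\tau^{1-i}$ for $i=2,3$. Hence $R_{\bar h}$ is tame. The singular part of the Hessian of $h$ is nonnegative, so
$$R_{\bar h}(\xi)\ge\mathbb E\,\phi^{\mathsf T}R_h(\phi\xi)\,\phi.\tag{6.2}$$

**Lower bound.** Choose $K'\subset K$ with $\mathrm{as}(K')\ge(1-\tau)\mathsf A(K)$. It has volume at least $c$ and so contains a ball of radius $c'$, which we center at the origin. By (6.1), (6.2) and the concavity of $F$,
$$\mathrm{as}(\bar K)\ge(1-C\tau)\mathsf A(K).$$
The configurations supplied by (5.2) for $\bar h$ lie in $K'$, because $1/\Lambda<\tau$. Their logarithmic weight is at least $fz^\alpha(\mathsf A(K)-C\tau)$.

**Upper bound.** Classify convex hulls by a Hausdorff $c/L$-net of compact convex subsets $K'$ of $K$. It has $\exp(CL^{m/2})$ elements. If $|K'|$ is below a small enough constant, (2.1) bounds the logarithmic weight of its class by $\frac12f\mathsf A(K)z^\alpha$.

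Otherwise place the origin at the center of a ball of radius $c'$ in $K'$. Shrink $K'$ very slightly so that its gauge $h$ is smooth. If the net is fine enough, all gauges in the class are within $1/L$ of $h$. Apply (5.1) with the tame field $R(\xi)=\phi R_{\bar h}(\phi^{-1}\xi)\phi^{\mathsf T}$. After a change of variables, the integral is
$$\int h(\phi\xi)^{-m}\,T_{R_{\bar h}(\xi)}\big(\phi^{\mathsf T}R_h(\phi\xi)\phi\big)\,d\xi.$$
Bound the first factor by $(1+C\tau)\bar h(\xi)^{-m}$ and average over $\phi$. Since $T_R$ is affine and increasing, (6.2) bounds the average by
$$(1+C\tau)f\,\mathrm{as}(\bar K)\le(1+C\tau)f\,\mathsf A(K).$$

The two bounds together give, uniformly in $K$,
$$\log\sum_np(n,K)\frac{z^n}{n!}=f\,\mathsf A(K)\,z^\alpha\big[1+O(z^{-\delta})\big].$$
Since $p(n+1,K)\le p(n,K)$, equation (5.7) applies and proves (1.4).

## 7 Comparison to exact and heuristic results

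The plane provides a check on the constants. Bárány's limit for $d=2$ is $\frac14\mathrm e^2\mathsf A(K)^3$ [8], so (1.4) gives $(f/3)^3=\frac14$. Substituting this in (1.2), we get
$$A_2=4\cdot\tfrac14(2\pi)^3/\pi=8\pi^2,$$
which is the constant that Hilhorst [2] obtained independently.

For $d\ge3$, equation (1.2) confirms the factorial and the exponential of Ref. [3], and (1.3) confirms its radius $R_*$. The shell model also predicts that the remaining correction to $\log p_n(d)$ is of order $n^{1-2/(d-1)}$, and that the shell has relative width $n^{-2/(d-1)}$. We prove power laws as upper bounds for both quantities, but not these exponents. In particular, the constant prefactor proposed for $p_n(3)$ is neither confirmed nor refuted. We have not addressed the neighbor correlation $m_n(3)$, the other subject of Ref. [3].

## 8 Conclusion

We have determined $\log p_n(d)$ in every dimension up to an error $O(n^{1-\delta})$, and shown that the many-faced cell becomes spherical at a polynomial rate. Bárány's limit holds with a rate of the same kind, uniformly over all convex bodies.

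The exponent $\delta$ can in principle be computed from the constants of section 3, but it is small and we have not optimized it. Its best value, and the value of the entropy density $f$ for $d\ge3$, remain open.
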